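\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\N}{\mathbb N}

\begin{document}
\title{\Large\textbf{CHARACTERISING PURSUIT ON INFINITE GRAPHS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite graph is cop-win exactly when it is constructible, that is, when it can be built from a single vertex by adding dominated vertices. This fails for infinite graphs, and attempts to repair it led to the notion of a weak cop win, in which the cop must either catch the robber or stop him from visiting any vertex infinitely often.

Our first aim is to determine which countable graphs are weak cop wins, a problem posed by Ivan, Leader and Walters. We characterise them by an ordering of pairs of vertices. We then find their exact descriptive complexity, by showing that every infinite game with an $F_{\sigma\delta}$ winning condition can be simulated by the weak game on a locally finite, locally constructible graph.

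Our other main aim is to show that no change of rules can repair the finite theorem. The constructible graphs form a $\Sigma^1_2$-complete set, and so no game with a Borel winning condition characterises them. For locally finite graphs, in contrast, we characterise constructibility in terms of finite subgraphs. We also answer a question of Ivan, Leader and Walters about a robber who returns to his starting vertex, and we give some open problems.
\end{abstract}

\section{Introduction}

Cops and robbers is a game for two players on a connected graph $G$. The cop chooses a starting vertex, the robber chooses one in reply, and from then on they take turns, beginning with the cop. A turn consists of crossing one edge or standing still. The graph is \textit{cop-win} if the cop can force the two of them onto the same vertex.

For finite graphs it is well understood when this happens. Say that $y$ \textit{dominates} $x$ if $y$ is adjacent to $x$ and to all the other neighbours of $x$. A \textit{construction order} is a well-ordering of the vertices in which each vertex $x$ other than the first is dominated, in the graph induced by $x$ and its predecessors, by an earlier vertex, called its \textit{parent}. A graph with such an order is \textit{constructible}. Nowakowski and Winkler \cite{NW} and Quilliot \cite{Q} proved that a finite graph is cop-win if and only if it is constructible.

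How much of this survives for infinite graphs? A ray is constructible, but the robber can run along it forever. Chastand, Laviolette and Polat \cite{CLP} proposed to recover the theorem by letting the cop win when she chases the robber away. Their definition was modified by Lehner \cite{L}, who called a graph a \textit{weak cop win} if the cop can ensure that either the robber is caught or he visits each vertex only finitely often. Lehner proved that constructible graphs are weak cop wins, but Evron, Solomon and Stahl \cite{ESS} showed that the converse is false.

Ivan, Leader and Walters \cite{ILW} then found a graph that is cop-win and not constructible. They also studied \textit{locally constructible} graphs, in which every finite set lies in a finite constructible induced subgraph, and showed that these need not be weak cop wins even when they are locally finite. Their first open problem was to classify the weak cop wins.

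Two basic questions thus remain. Which graphs are weak cop wins? And is there some other game for which the finite theorem does extend? In this paper we answer both questions for countable graphs.

For the first, we show that a graph is a weak cop win if and only if its pairs of vertices can be ordered in a certain way (Theorem~\ref{t:order}). The proof is short, and uses a ranking method from the theory of positional determinacy \cite{GW, COV}. The order is not a well-order, although infinitely many parts of it must be, and one would hope for something simpler, at least for locally finite graphs.

Our first main result shows that this hope is misplaced. The winning condition of the weak game is an $F_{\sigma\delta}$ set of plays. We prove that \textit{every} game with an $F_{\sigma\delta}$ winning condition has the same winner as the weak game on an explicit locally finite, locally constructible graph (Theorems~\ref{t:sim} and~\ref{t:weak}). It follows that the weak cop wins cannot be described by the presence of a countable structure with a Borel property, nor by the absence of one, nor by a game with a simpler winning condition. The difficulty in such a simulation is that any vertex which we provide for the cop may also be used by the robber. We overcome it by letting vertices carry finite sets of `tokens', so that the cop can always hold one more token than the robber does. The same graphs answer a question from \cite{ILW} on repeated returns to a vertex (Corollary~\ref{c:return}).

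Now for the second question. The cop-win example of \cite{ILW} rules out games that merely make the cop's task easier. It leaves room for games that restrict her, or that have quite different moves. Our second main result is that none of these can work: the constructible graphs form a $\Sigma^1_2$-complete set (Theorem~\ref{t:sigma}), whereas the graphs on which a player wins a Borel game never do. This remains true for graphs on which the cop can catch the robber in 16 moves. The best previous lower bound was $\Pi^1_1$-hardness \cite{ESS}, which is no obstacle to a characterisation by a game.

For locally finite graphs the situation is reversed. The weak cop wins are as complicated as ever, but we show that constructibility is equivalent to a condition on finite subgraphs (Theorem~\ref{t:local}). Its logical complexity matches a lower bound from \cite{ESS}.

The paper is arranged as follows. Section~2 gives the characterisation of weak cop wins. In Section~3 we carry out the simulation, and in Section~4 we deduce the complexity of the weak game. Section~5 is about constructibility in general, and Section~6 is about the locally finite case. Section~7 contains open problems.

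For background on cops and robbers see \cite{BN}, and for descriptive set theory see \cite{K} and \cite{M}. The latter is used only in Sections~4 and~5.

All graphs are countable, and $\N=\{0,1,\ldots\}$. We write $x\sim y$ if $x$ and $y$ are adjacent or equal, and put $N[x]=\{y:y\sim x\}$. A \textit{homomorphism} is a map that preserves $\sim$. An induced subgraph is a \textit{retract} if there is a homomorphism onto it that fixes each of its vertices. The first $j$ terms of a sequence $z$ are denoted by $z|j$.

\section{A characterisation of weak cop wins}

By a \textit{position} we mean an ordered pair $(r,c)$ of distinct vertices. We think of the robber as being at $r$, the cop as being at $c$, and the robber as about to move. A \textit{pursuit order} is a linear order $\prec$ on the positions with the following two properties.
\begin{enumerate}
\item For every position $(r,c)$ and every $r'\in N[r]\setminus N[c]$, there is a $c'\in N[c]$ with $(r',c')\prec(r,c)$.
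\item For every vertex $r$, the positions with first coordinate $r$ are well-ordered by $\prec$.
\end{enumerate}
The first condition extends domination, since it is vacuous exactly when $c$ dominates $r$. In this language, the relational characterisation in \cite{NW} says that a graph is cop-win if and only if it has a pursuit order that is a well-order. On the ray $\N$ we obtain a pursuit order, though not a well-order, by comparing $|r-c|$ first and breaking ties using $r$ when $r<c$ and $-r$ when $r>c$.

\begin{theorem}\label{t:order}
A countable connected graph is a weak cop win if and only if it has a pursuit order.
\end{theorem}
\begin{proof}
Suppose that $\prec$ is a pursuit order. When the cop is at $c$ and the robber is at $r$, she catches him if $r\sim c$. Otherwise she moves to the $c'\in N[c]$ for which $(r,c')$ is least, which exists by the second condition. By the first condition, the positions after her moves are strictly decreasing. By the second, no vertex occurs infinitely often as the first coordinate.

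Conversely, suppose that the graph is a weak cop win. The cop then has a winning strategy from every position, because she may begin by walking to her preferred starting vertex. Fix one such strategy for each position. Let $T$ consist of the finite sequences of positions $(r_0,c_0),\ldots,(r_k,c_k)$ in which the cop follows the strategy for $(r_0,c_0)$ and $r_{i+1}\in N[r_i]\setminus N[c_i]$ for all $i<k$. Then $T$ is a forest under extension. We label each node by its last position. Along an infinite branch the robber is never caught, so he visits each vertex only finitely often.

List the vertices as $v_1,v_2,\ldots$. For nodes $s$ and $s'$, write $s'<_n s$ if $s'$ is a proper descendant of $s$ and the robber is at $v_n$ at some node of the path from $s$ to $s'$, ends included. An infinite descending sequence would give a branch that visits $v_n$ infinitely often. So $<_n$ is well-founded, and has an ordinal rank function $\rho_n$. If $s'$ is a child of $s$ then $\rho_n(s')\le\rho_n(s)$, since $s''<_n s'$ implies $s''<_n s$. The inequality is strict if the robber is at $v_n$ at either $s$ or $s'$.

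If the robber is at $v_n$ at the node $s$, define the \textit{key} of $s$ to be $(\rho_1(s),\ldots,\rho_n(s))$. We order keys lexicographically. A child has a smaller key than its parent: none of their common coordinates increases, and the last common coordinate decreases. Also, the keys of any given length are well-ordered. We may therefore define the key of a position to be the least key of a node that it labels.

Order the positions by their keys, breaking ties by the index of the cop's vertex. The positions with first coordinate $v_n$ have keys of length $n$, so the second condition holds. For the first, take a node that attains the key of $(r,c)$. It has a child labelled $(r',c')$ for some $c'\in N[c]$, and so $(r',c')$ has a smaller key than $(r,c)$.
\end{proof}

The strategy in the first paragraph depends only on where the two players are. So for countable graphs the cop gains nothing from knowing the time, as Lehner \cite{L} conjectured. This consequence also follows from the theorem of Gr\"adel and Walukiewicz \cite{GW} on games with infinitely many priorities, and lexicographic ranks very similar to ours are used by Casares, Ohlmann and Vandenhove \cite{COV}.

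\section{The weak game can simulate any limit game}

Consider a game between two players, Evader and Pursuer. In each round Evader chooses a bit, and then Pursuer chooses a bit. A \textit{history} $s$ is a finite sequence of rounds, its length is $|s|$, and its four one-round extensions are its \textit{children}. The empty history is $\epsilon$. Let $m$ be any function from histories to $\N$ with $m(s)\le|s|$. In the \textit{limit game} of $m$, Pursuer wins the infinite play $z$ if $m(z|j)\to\infty$, and Evader wins otherwise. In this section we turn an arbitrary limit game into a graph.

First we replace $m$ by a function that changes slowly. Define the \textit{height} of a history by $h(\epsilon)=0$ and
\[
h(s)=\max\Big\{m(s|j),\ \big||s|-j(j+1)\big|\Big\}\qquad\text{when } j^2<|s|\le(j+1)^2.
\]
Thus, between rounds $j^2$ and $(j+1)^2$, the height starts at $j$, falls to $m(s|j)$, and climbs to $j+1$. We shall use three immediate consequences. The four children of $s$ have the same height, and it is within $1$ of $h(s)$. Every history of length $j^2$ has height $j$. Finally, Pursuer wins a play if and only if the heights along it tend to infinity.

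Next we define a \textit{base graph} $B$. Its vertex set is $\N\times\{0,1\}\times\mathbb Z_4$, and $(n,a,i)$ is adjacent to $(n',a',i')$ when $|n-n'|\le1$ and $i'=i\pm1$. For a vertex $b$ we call the first coordinate its \textit{height} $h(b)$, and the last coordinate its \textit{clock}. To each history $s$ we assign the vertex
\[
\pi(s)=(h(s),\,a,\,|s|\bmod 4),
\]
where $a$ is Evader's last bit in $s$ (and $a=0$ if $s=\epsilon$). The \textit{origin} is $b_0=\pi(\epsilon)=(0,0,0)$. The children of $s$ are sent to two neighbours of $\pi(s)$, one for each bit that Evader may choose.

A \textit{token} is either a history or one of the symbols $e_0,e_1,\ldots$, which we call \textit{counters}. Each token has some \textit{exits}, which are vertices of $B$, and some \textit{successors}, which are tokens.
\begin{itemize}
\item The successors of a history are its children, and its exits are their two images under $\pi$.
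\item The successors of $e_0$ are $e_0$, $e_1$ and $\epsilon$, and its only exit is $b_0$.
\item For $j\ge1$, the successors of $e_j$ are $e_{j-1}$, $e_j$ and $e_{j+1}$, and every vertex of $B$ is an exit.
\end{itemize}

We now form a graph $G$. It has a vertex $o$, called the \textit{apex}. Its other vertices are the pairs $(b,A)$, where $b\in B$ and $A$ is a finite set of tokens such that $\pi(s)=b$ for every history $s\in A$. We call $b$ the \textit{base} of $(b,A)$. Say that $(b,A)$ \textit{honours} a token $\tau$ if either $b$ is not an exit of $\tau$ or $A$ contains a successor of $\tau$. Note that each vertex honours its own tokens, and that enlarging $A$ cannot stop a token from being honoured.

Distinct vertices $(b,A)$ and $(b',A')$ are adjacent if $b\sim b'$ and each of them honours all the tokens of the other. The apex is adjacent to $(b,A)$ if $e_{h(b)+4}\in A$.

Informally, a token is a handicap. A cop who stands on the robber's base with one extra token guards everything except the exits of that token. When he takes an exit, she can follow only by taking a successor.

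Finally, we make the graph locally finite, using the union graph of \cite{ILW}. Let $G_k$ be the finite subgraph of $G$ induced by the apex and those $(b,A)$ for which $h(b)\le k$, all counters in $A$ have index at most $k+4$, and all histories in $A$ have length less than $(k+1)^2$. The graph $H$ has as its vertices the pairs $(k,u)$ with $u\in G_k$, and $(k,u)\sim(k',u')$ when $|k-k'|\le1$ and $u\sim u'$. We call $k$ the \textit{level} of $(k,u)$.

\begin{theorem}\label{t:sim}
The graph $H$ is connected, locally finite and locally constructible. If Pursuer has a winning strategy in the limit game then $H$ is a weak cop win, and if Evader has one then $H$ is not a weak cop win.
\end{theorem}
\begin{proof}
We begin with a strategy for the cop on $G$.

\begin{claim}\label{cl:G}
Fix a strategy $\sigma$ for Pursuer. Starting from the apex of $G$, the cop can ensure that either she catches the robber, or from some time on his successive bases are $\pi(z|0),\pi(z|1),\ldots$ for a play $z$ that follows $\sigma$.
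\end{claim}
\begin{proof}
We may assume that the robber starts at a vertex $(b,A)$. The cop moves to $(b,A\cup\{\tau\})$, where $\tau=e_{h(b)+4}$. After each of her moves, until the capture, she will likewise have the robber's base and his tokens, together with an \textit{active} token $\tau$.

Suppose that the robber is at $(b,A)$ and the cop is at $(b,A\cup\{\tau\})$. If he moves to the apex then she is adjacent to it too, and catches him. So suppose that he moves to $(b',A')$, possibly by standing still. Then $(b',A')$ honours every token of $A$, and $(b,A\cup\{\tau\})$ honours every token of $A'$. Hence if $b'$ is not an exit of $\tau$ she catches him.

Otherwise she moves to $(b',A'\cup\{\tau'\})$, where the new active token $\tau'$ is the following successor of $\tau$.
\begin{itemize}
\item If $\tau=e_j$ with $j\ge1$, then $\tau'=e_{j-1}$.
\item If $\tau=e_0$, so that $b'=b_0$, then $\tau'=\epsilon$ if $b=b_0$, and $\tau'=e_0$ if not.
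\item If $\tau$ is a history, then $b'$ specifies a bit for Evader, and $\tau'$ is the child of $\tau$ given by this bit and the reply of $\sigma$.
\end{itemize}
Whenever $\tau'$ is a history we have $\pi(\tau')=b'$, so this is a vertex of $G$. To see that the move is legal, it remains to check that her old vertex honours $\tau'$. If $\tau'$ is a counter then $\tau$ is one of its successors. If $\tau'$ is a history then its exits have clock $|\tau'|+1$, while $b$ has clock $|\tau'|-1$ (or clock $0$, when $\tau'=\epsilon$). So $b$ is not an exit of $\tau'$.

Unless the robber is caught, the active token counts down to $e_0$, becomes $\epsilon$ at most two moves later, and then runs through a play that follows $\sigma$.
\end{proof}

\begin{claim}
The graph $H$ is connected, locally finite and locally constructible.
\end{claim}
\begin{proof}
Suppose that the robber stays in $G_k$, and that the cop plays as in Claim~\ref{cl:G}, with any $\sigma$. A history $s$ becomes active only when the robber's base is $\pi(s)$, and all histories of length $(k+1)^2$ have height $k+1$. So the active token never reaches that length. It follows that the cop stays in $G_k$ and catches the robber. Thus the finite graph $G_k$ is cop-win, and hence constructible.

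To construct the part of $H$ on levels $0,\ldots,k$, first construct level $k$, which is a copy of $G_k$. Then add levels $k-1,\ldots,0$ in turn, giving $(l,u)$ the parent $(l+1,u)$. So $H$ is locally constructible, and in particular connected. It is locally finite because each level is finite.
\end{proof}

\begin{claim}
If Pursuer has a winning strategy then $H$ is a weak cop win.
\end{claim}
\begin{proof}
The cop starts at $(0,o)$, and for the time being she goes up one level on every move. She keeps her second coordinate at $o$ for as long as the robber's level exceeds her new level. If this lasts forever then his level tends to infinity, and she wins.

Otherwise, from some move on her new level is always at least his. From that move she plays as in Claim~\ref{cl:G} in the second coordinate, using Pursuer's winning strategy. The vertices she needs exist. Indeed, when she arrives at level $l$ the robber's second coordinate is in $G_l$, and her active token is either a counter of index at most $l+4$ or a history of length at most $l$.

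If their second coordinates never agree after one of her moves, then the height of his base tends to infinity, and she wins. If they do agree, she stops climbing. From then on she catches him if she can, and otherwise copies his second coordinate and goes down one level. Her level remains at least his, so these moves are legal, and she cannot go down forever.
\end{proof}

\begin{claim}\label{cl:robber}
If Evader has a winning strategy then $H$ is not a weak cop win.
\end{claim}
\begin{proof}
The robber uses only the vertices $(h(b),(b,\emptyset))$, which form a copy of $B$, and he ignores the cop's level. So we may describe his strategy in $G$, writing $b$ for $(b,\emptyset)$. If the cop starts at the apex he starts anywhere. If she starts on base $c$, he starts at some $b\not\sim c$. On each of his turns he will be in one of the following three situations.

\medskip
\noindent\textit{Waiting.} The cop is at the apex. The robber stays at his vertex $b$, which is not adjacent to the apex. If she then moves to base $b$, she holds the token $e_{h(b)+4}$. In that case he \textit{marks} this token and starts leading. In any other case he is next waiting or dodging.

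\medskip
\noindent\textit{Dodging.} The robber is at $b$, and the cop has base $c\ne b$. If $c\not\sim b$ he stands still. Otherwise he keeps his first two coordinates and moves to the clock opposite to that of $c$. Either way his new vertex is not in $N[c]$, so on his next turn he is waiting or dodging.

\medskip
\noindent\textit{Leading.} The robber is at $b$, the cop is at $(b,A)$, and a token $\tau\in A$ is marked. He moves to an exit $b'$ of $\tau$, chosen as below. If she goes to the apex, or to a base other than $b'$, he is next waiting or dodging. Otherwise her new vertex has base $b'$ and honours $\tau$, so it contains a successor of $\tau$. In particular she has not caught him. He marks such a successor in place of $\tau$, and goes on leading.

\medskip
While the marked token is a counter, he heads for the origin. That is, he stands still if he is at $b_0$, and otherwise moves from $(n,a,i)$ to $(\max\{n-1,0\},0,i+1)$. From height $n$ this takes at most $n+4$ moves. The index of the marked counter starts at $n+4$ and falls by at most one per move, so he is at $b_0$ whenever $e_0$ is marked. Hence each of these moves is to an exit.

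While the marked token is a history $s$, he is at $\pi(s)$. He moves to the exit corresponding to the bit that Evader's strategy plays after $s$.

The robber is never caught. Call a maximal stretch of turns on which the marked token is a history a \textit{run}. Each run begins at $b_0$ with $\epsilon$ marked, and the histories marked during it follow Evader's strategy. Outside the runs, the robber's height never increases.

If there are infinitely many runs then he visits $b_0$ infinitely often. If some run is infinite then it traces out a play won by Evader, so his height does not tend to infinity. In the remaining case his height is bounded. Since $B$ has only eight vertices at each height, in every case he visits some vertex infinitely often.
\end{proof}

These claims prove Theorem~\ref{t:sim}.
\end{proof}

Taking $m$ to be identically zero gives a new proof of the result from \cite{ILW} that a locally finite, locally constructible graph need not be a weak cop win. Another choice of $m$ answers the last question of that paper.

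\begin{corollary}\label{c:return}
There is a locally finite weak cop win with the following property. For every starting vertex of the cop, the robber has a starting vertex $v$ such that, for all $M$ and $N$, he can avoid capture and either stay in a finite set or visit $v$ at a time $t\ge M$ and again at a time $t'\ge t+N$.
\end{corollary}
\begin{proof}
Let $m(s)=0$ if Evader's last bit in $s$ is the first or second $1$ that he has played, and let $m(s)=|s|$ otherwise. Pursuer wins every play, so $H$ is a weak cop win. No vertex of $B$ is adjacent or equal to both $(0,0,0)$ and $(4,0,0)$, so the robber of Claim~\ref{cl:robber} may start at one of them. This is $v$.

Choose multiples of four $j_1\ge\max\{M,4\}$ and $j_2>(j_1+1)^2+N$. Let Evader play $1$ in rounds $j_1$ and $j_2$ only. The robber plays as in Claim~\ref{cl:robber}, which avoids capture whatever Evader's strategy is. For $j=j_1$ and $j=j_2$, he is at $(0,0,0)$ after $j(j+1)$ rounds of a run, and at $(4,0,0)$ four rounds later. So if some run lasts for $(j_2+1)^2$ rounds he makes both visits. If no run does, his height is bounded.
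\end{proof}

\section{The complexity of weak cop wins}

We regard the graphs on $\N$ as the points of a Cantor space. As usual, $\Pi^0_3$ and $\Sigma^0_3$ denote the $F_{\sigma\delta}$ and $G_{\delta\sigma}$ sets, and $\Sigma^1_1$ and $\Pi^1_1$ denote the analytic and coanalytic sets. The $\Sigma^1_2$ sets are the projections of coanalytic sets, and the $\Pi^1_2$ sets are their complements. A set is \textit{complete} for a class if it belongs to the class, and every subset of $2^\N$ in the class is its preimage under a continuous map.

A set $P\subseteq2^\N\times\N^\N$ defines a game for each $x\in2^\N$. Two players alternately choose natural numbers, forming a sequence $z$, and the first player wins if $(x,z)\in P$. Write $\Game P$ for the set of $x$ for which the first player has a winning strategy. For a class $\Gamma$, write $\Game\Gamma$ for the class of all $\Game P$ with $P\in\Gamma$. For example, the cop-win graphs form a set in $\Game\Sigma^0_1=\Pi^1_1$.

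We need the following standard facts (see \cite{K} and \cite[Chapter~6]{M}). Borel games are determined \cite{Martin}. The class $\Game\Sigma^0_3$ contains all analytic and coanalytic sets, but does not contain all of $\Game\Pi^0_3$. The class $\Pi^1_2$ does not contain all of $\Sigma^1_2$. All these classes are closed under continuous preimages.

\begin{theorem}\label{t:weak}
The set of weak cop wins is $\Game\Pi^0_3$-complete. Moreover, the reductions may be chosen to produce only locally finite, locally constructible graphs.
\end{theorem}
\begin{proof}
The cop wins a play of the weak game if the robber is the first to make an illegal move, or there is a legal capture, or all moves are legal and for each vertex there is a time after which the robber does not visit it. This is a $\Pi^0_3$ condition on the graph and the play. So the set of weak cop wins is in $\Game\Pi^0_3$.

Now let $Y=\Game P$, where $P$ is $\Pi^0_3$. We first pass to a game with bits, with Pursuer taking the part of the first player. A player announces the number $n$ by playing $n$ zeros and then a one, while the other player's bits are ignored. A player who never finishes an announcement loses. The plays in which Evader fails to finish form an $F_\sigma$ set. Those in which all announcements are finished form a $G_\delta$ set, on which the announced sequence is continuous. So $x\in Y$ if and only if Pursuer wins a game with bits whose winning condition $P'$ is again $\Pi^0_3$.

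Write $P'=\bigcap_nP_n$, with each $P_n$ an $F_\sigma$ set. The complement of $P_n$ is $G_\delta$. So there is a set $W_n$ of pairs of finite sequences such that $(x,z)\notin P_n$ if and only if $(x|j,z|j)\in W_n$ for infinitely many $j$. For a history $s$ of length $j$, let $m_x(s)$ be the least $n\le j$ with $(x|j,s)\in W_n$, or $j$ if there is none. Then $(x,z)\in P'$ if and only if $m_x(z|j)\to\infty$.

Let $H_x$ be the graph of Theorem~\ref{t:sim} for the limit game of $m_x$. That game is determined, so $H_x$ is a weak cop win if and only if $x\in Y$. The vertices of $H_x$ form an infinite subset of a fixed countable set, and the presence of any given vertex or edge depends on finitely many bits of $x$. Numbering the vertices in order therefore makes $x\mapsto H_x$ a continuous map into the graphs on $\N$.
\end{proof}

In particular the set of weak cop wins is not in $\Game\Sigma^0_3$, and so it is neither analytic nor coanalytic. Hence the second condition in the definition of a pursuit order cannot be replaced by any Borel condition. Nor can the weak cop wins be characterised by a Borel family of forbidden countable configurations. Both statements hold even for locally finite, locally constructible graphs.

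\section{No Borel game characterises constructibility}

In this section we encode a problem about well-orders into constructibility. The building block is the graph $K$ of \cite{ILW}, in which we allow one vertex to be doubled.

A \textit{valve} has one or two \textit{inputs}, an \textit{output} $x$, and five \textit{inner} vertices $t,z,z',t',w$. The vertices $x,t,z,z',t'$ form a 5-cycle in this order, and $w$ is joined to $t,z,z',t'$. The inputs are joined to each other and to the whole 5-cycle. Whenever we place a valve in a graph, it will be an induced subgraph and its inner vertices will have no neighbours outside it.

A valve with one input is the graph $K$. One checks that the only domination in $K$ is that of the output by the input. For one input, the first part of the next lemma is \cite[Lemma~1]{ILW}.

\begin{lemma}\label{l:valve}
In any construction order, the parent of the output of a valve is one of its inputs. On the other hand, if the inputs are present and the rest of the valve is not, then the five inner vertices can be added.
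\end{lemma}
\begin{proof}
Let $y$ be the earliest input. Consider the copy of $K$ formed by $y$, the output and the inner vertices. Let $u$ be its last vertex, and let $p$ be the parent of $u$. Since $N[u]$ contains an inner vertex, $p$ lies in the valve. If $p$ is in our copy of $K$, then $p$ dominates $u$ there, so $u=x$ and $p=y$. Otherwise $p$ is the later input, so $u\ne y$. Also $u$ is not inner, since $w\sim u$ for every inner $u$, while $w\not\sim p$. So again $u=x$.

For the second part, add $z$ and $z'$ with an input as parent, then $w$ and $t$ with parent $z$, and then $t'$ with parent $z'$.
\end{proof}

An \textit{order problem} consists of a countable set $X$ of \textit{variables}, distinguished distinct variables $v,p_0,p_1,\ldots$, and a set of triples $(a,b,c)$ of distinct variables. A \textit{solution} is a well-order of $X$ such that
\begin{enumerate}
\item for every triple $(a,b,c)$ we have $a<b$ or $a<c$;
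\item $p_i<v$ for infinitely many $i$.
\end{enumerate}

We associate a graph $G$ with an order problem as follows. Start with the variables and two further vertices $o$ and $o'$. Join $o$ to $o'$ and to all the variables.

For each triple $(a,b,c)$, add four new vertices $f,y,y',g$, and join them all to $o$. Add a valve with input $a$ and output $f$, and a valve with inputs $y,y'$ and output $g$. Add also the edges
\[
fy,\quad fy',\quad gb,\quad gc,\quad yc,\quad y'b.
\]

For each $i$, add two new vertices $x_i$ and $u_i$, and a valve with input $p_i$ and output $x_i$. Join $o'$ to $p_i$, $x_i$ and $u_i$. Join the vertices $u_i$ to each other, to $o$ and to $v$. Finally, join $u_j$ to $x_i$ when $j\ge i$, and to $p_i$ when $j>i$. Note that $u_j$ dominates $u_i$ whenever $j>i$.

\begin{lemma}\label{l:problem}
The graph $G$ is constructible if and only if the order problem has a solution.
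\end{lemma}
\begin{proof}
Let $<$ be a construction order. We show that its restriction to $X$ is a solution. Consider a triple $(a,b,c)$. By Lemma~\ref{l:valve}, the parent of $f$ is $a$. Both $y$ and $y'$ are adjacent to $f$ but not to $a$, so they come after $f$. The parent of $g$ is $y$ or $y'$, and so $a<g$. If it is $y$ then $g<b$, because $b$ is adjacent to $g$ but not to $y$. Similarly, if it is $y'$ then $g<c$. This gives the first condition.

In the same way the parent of $x_i$ is $p_i$, so $p_i<x_i<u_i$. If $v<u_i$, then the parent of $u_i$ lies in
\[
N[v]\cap N[x_i]=\{u_j:j\ge i\},
\]
and so $u_j<u_i$ for some $j>i$. As $<$ is a well-order, this cannot happen for all large $i$. Hence $p_i<u_i<v$ for infinitely many $i$.

Conversely, suppose that we have a solution. We start with $o$ and $o'$, and go through the variables in order. When we reach a variable $a$, we add it with parent $o$. This is allowed, because its only neighbours outside $N[o]$ belong to valves with input $a$, and they are not yet present. Before moving to the next variable we do the following.

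We treat the triples $(a,b,c)$ that begin with $a$ one at a time. Add the inner vertices of the first valve, and then $f$ with parent $a$; the only neighbours of $f$ outside $N[a]$ are $y$ and $y'$. Add $y$ and $y'$ with parent $o$, and then the inner vertices of the second valve. The only neighbour of $g$ outside $N[y]$ is $b$, and the only one outside $N[y']$ is $c$. At least one of $b$ and $c$ is still absent, so we may add $g$.

If $a=p_i$, we next add the inner vertices of the valve with output $x_i$, and then $x_i$ with parent $p_i$; the only neighbour of $x_i$ outside $N[p_i]$ is $u_i$. Then we add $u_i$. Its only neighbour outside $N[o']$ is $v$, so if $p_i<v$ we may take $o'$ as its parent. If $v<p_i$, there is a $j>i$ with $p_j<v$. Then $u_j$ is already present, and we take it as the parent.

The resulting order is a well-ordered sum of well-orders, so it is a construction order.
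\end{proof}

The graphs that we use will all be easy wins for the cop, whether or not they are constructible.

\begin{lemma}\label{l:fast}
Suppose that in every triple $(a,b,c)$ the variable $c$ is one of the $p_i$ and the variable $a$ is not. Then the cop can catch the robber on $G$ within $16$ moves.
\end{lemma}
\begin{proof}
Let $G^-$ be obtained from $G$ by deleting the edges $u_ix_i$. The map $\psi$ that sends each $u_i$ to $u_{i+1}$ and fixes all other vertices is a homomorphism from $G$ to $G^-$. Also $N[r]\subseteq N[\psi(r)]$ in $G$ for every $r$.

We reduce $G^-$ to the vertex $o$ in 15 steps, where each step deletes a set of vertices that are dominated by surviving ones. If the output of a valve is dominated by an input, then the valve can be reduced to its inputs in four steps, by deleting the output, then $t$ and $t'$, then $w$, then $z$ and $z'$. We proceed as follows.
\begin{itemize}
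\item Reduce all the valves with outputs $x_i$, using the fact that $p_i$ dominates $x_i$ in $G^-$. Then delete $o'$ and all the $p_i$ and $u_i$, which are now dominated by $o$.
\item In every triple the variable $c$ has now gone, so $y'$ dominates $g$. Reduce all the valves with outputs $g$. Then delete all the vertices $y$ and $y'$, which are dominated by $o$.
\item Now $a$ dominates $f$. Reduce all the valves with outputs $f$. Then delete the remaining variables, which are dominated by $o$.
\end{itemize}
Each step gives a retraction, sending each deleted vertex to a survivor that dominates it. Let $\phi_k$ be the composition of the first $k$ of these. Then $\phi_0$ is the identity, $\phi_{15}$ is constantly $o$, and $r\sim r'$ in $G^-$ implies $\phi_k(r)\sim\phi_{k-1}(r')$.

So the cop can start at $o$, and after her $k$th move be at $\phi_{15-k}(\psi(r))$, where $r$ is the robber's current vertex. After 15 moves she is at $\psi(r)$, and she catches him on her next move.
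\end{proof}

\begin{theorem}\label{t:sigma}
The set of constructible graphs is $\Sigma^1_2$-complete. Moreover, the reductions may be chosen to produce only graphs on which the cop wins within $16$ moves.
\end{theorem}
\begin{proof}
A graph is constructible if there exist an order and a choice of parents satisfying a Borel condition, with the order well-founded. So the set is $\Sigma^1_2$.

Let $S$ be a tree of pairs $(\sigma,\tau)$, where $\sigma$ is a finite sequence of bits and $\tau$ is a sequence of natural numbers of the same length. Thus $S$ is closed under taking initial segments. For $\zeta\in2^\N$, let $S_\zeta$ be the tree of those $\tau$ with $(\zeta|j,\tau)\in S$, where $j$ is the length of $\tau$. By the normal form for coanalytic sets, the set of $S$ for which some $S_\zeta$ has no infinite branch is $\Sigma^1_2$-complete. We reduce this set to constructibility.

Take a variable $v$, a variable $p_\sigma$ for each finite sequence of bits $\sigma$, and a variable $q_\tau$ for each finite sequence of natural numbers $\tau$. The $p_\sigma$, listed in some fixed order, are the distinguished variables $p_i$. There are three kinds of triple:
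\begin{enumerate}
\item[(a)] $(v,p_\sigma,p_{\sigma'})$, whenever neither of $\sigma$ and $\sigma'$ extends the other;
\item[(b)] $(v,q_\tau,p_\sigma)$, for all $\tau$ and $\sigma$;
\item[(c)] $(q_{\tau'},q_\tau,p_\sigma)$, whenever $\tau'$ extends $\tau$ by one term and $(\sigma',\tau')\in S$ for some initial segment $\sigma'$ of $\sigma$.
\end{enumerate}

Suppose that this problem has a solution. The set $I=\{\sigma:p_\sigma<v\}$ is infinite, and by (a) it is a chain. So it consists of arbitrarily long initial segments of some $\zeta\in2^\N$. Applying (b) with $\sigma\in I$ gives $v<q_\tau$ for all $\tau$. Now let $\tau'\in S_\zeta$ extend $\tau$ by one term, and choose $\sigma\in I$ at least as long as $\tau'$. Then $p_\sigma<v<q_{\tau'}$, so (c) gives $q_{\tau'}<q_\tau$. Hence $S_\zeta$ has no infinite branch.

Conversely, suppose that $S_\zeta$ has no infinite branch. Put first the $p_\sigma$ with $\sigma$ an initial segment of $\zeta$, and then $v$. Next put all the $q_\tau$, well-ordered so that within $S_\zeta$ each sequence comes after its proper extensions. Finish with the remaining $p_\sigma$, in order of length. Triples of kinds (a) and (b) are clearly satisfied. In a triple of kind (c), either $\sigma$ is an initial segment of $\zeta$, in which case $\tau'\in S_\zeta$ and $q_{\tau'}<q_\tau$, or it is not, in which case $q_{\tau'}<p_\sigma$. So we have a solution.

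The associated graph, with its vertices numbered in order, depends continuously on $S$. Lemmas~\ref{l:problem} and~\ref{l:fast} complete the proof.
\end{proof}

We can now rule out every extension of the finite theorem to a Borel game.

\begin{corollary}
There is no Borel set $P$ of pairs $(G,z)$, with $G$ a graph on $\N$ and $z\in\N^\N$, such that $G$ is constructible if and only if the first player wins the game that $P$ defines for $G$.
\end{corollary}
\begin{proof}
Otherwise, by Borel determinacy, $G$ would be non-constructible exactly when there exists a strategy for the second player that wins against every play. This is a $\Sigma^1_2$ statement. The constructible graphs would then form a $\Pi^1_2$ set, contradicting Theorem~\ref{t:sigma}.
\end{proof}

The corollary allows any finite number of pieces, any speeds, and any Borel restrictions on the moves of either player.

Our reduction is computable, so the index set of computable constructible graphs is also $\Sigma^1_2$-complete. It was remarked in \cite{ILW} that there seems to be no way of testing constructibility in countable ordinal time. Theorem~\ref{t:sigma} confirms this for the infinite time Turing machines of Hamkins and Lewis \cite{HL}, since every set that such a machine decides is both $\Sigma^1_2$ and $\Pi^1_2$.

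\section{Locally finite constructible graphs}

The graphs of the previous section have vertices of infinite degree. We now show that this cannot be avoided.

For finite induced subgraphs $A\subseteq F$, say that $F$ can be \textit{built from} $A$ if it is obtained from $A$ by repeatedly adding dominated vertices. We need a lemma about finite graphs. It follows from \cite[Proposition~2.2]{FL}, and we include the short proof.

\begin{lemma}\label{l:retract}
Let $A\subseteq A'\subseteq F$ be induced subgraphs of a finite graph. If $F$ can be built from $A$, and $A'$ is a retract of $F$, then $A'$ can be built from $A$.
\end{lemma}
\begin{proof}
We use induction on $|A'|$, and may assume that $A'\ne A$. Remove the added vertices of $F$ in reverse order, sending each to its parent. This gives retractions $\phi_0,\ldots,\phi_n$ of $F$, all fixing $A$, such that $\phi_0$ is the identity, $\phi_n$ has image $A$, and $x\sim y$ implies $\phi_k(x)\sim\phi_{k-1}(y)$. Let $r$ be a retraction of $F$ onto $A'$, and let $g_k$ be the restriction of $r\circ\phi_k$ to $A'$.

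Then $g_0$ is the identity and $g_n$ is not. Take the first $g_k$ that moves some vertex $x$, and note that $x\notin A$. For each $y\sim x$ in $A'$ we have $g_k(x)\sim g_{k-1}(y)=y$, so $g_k(x)$ dominates $x$ in $A'$. Hence $A'-x$ is a retract of $F$ that contains $A$. By induction it can be built from $A$, and we then add $x$.
\end{proof}

Call a finite induced subgraph $A$ of $G$ \textit{extendable} if it is constructible, and every finite set of vertices of $G$ lies in a finite induced subgraph that can be built from $A$. The point of the next theorem is that no compatibility between different extendable subgraphs is required.

\begin{theorem}\label{t:local}
A countable graph $G$ has a construction order of type at most $\omega$ if and only if every finite set of vertices lies in an extendable subgraph. In particular, a locally finite graph is constructible if and only if this condition holds.
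\end{theorem}
\begin{proof}
The non-empty finite initial segments of a construction order of type at most $\omega$ are extendable, which gives one direction.

For the other, choose extendable subgraphs $A_1\subseteq A_2\subseteq\cdots$ with union $G$. Fix $i$. There is a finite $F\supseteq A_{i+1}$ that can be built from $A_i$, and there is a finite $F'\supseteq F$ that can be built from $A_{i+1}$. Now $A_{i+1}$ is a retract of $F'$, and hence of $F$. By Lemma~\ref{l:retract}, $A_{i+1}$ can be built from $A_i$. So we construct $A_1$, then build $A_2$ from it, and so on.

The last statement follows from Lehner's result \cite{L} that a locally finite constructible graph has a construction order of type at most $\omega$.
\end{proof}

The condition has the form $\forall\exists\forall\exists$, with all four quantifiers ranging over finite sets. So the locally finite constructible graphs form a Borel set, and the index set of the computable ones is $\Pi^0_4$. Evron, Solomon and Stahl \cite{ESS} proved that this index set is $\Pi^0_4$-hard, so it is $\Pi^0_4$-complete.

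\section{Open Problems}

The graphs of Section~3 are locally finite, but their degrees are unbounded, because the robber may carry any number of tokens and the cop needs one more. We do not know whether this is necessary.

\begin{question}
Do the weak cop wins of bounded degree form a Borel set?
\end{question}

Those graphs are also far from symmetric. It is possible that enough symmetry restores the link with constructibility.

\begin{question}
Is every locally finite, vertex-transitive weak cop win constructible?
\end{question}

Finally, the proof of Theorem~\ref{t:order} uses countability to keep the keys finite.

\begin{question}
On an uncountable weak cop win, must the cop have a winning strategy that depends only on the current vertices of the two players?
\end{question}

\end{document}
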